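\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\SiKh}{\Sigma Kh}
\DeclareMathOperator{\id}{id}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bfv}{\mathbf{v}}

\title{Khovanov skein homology on $I\times T^2$ via the solid torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xie and Zhang used singular instanton homology on the three-torus to show that a link in the thickened torus has Asaeda--Przytycki--Sikora homology of rank $2$ over $\bZ/2$ exactly when it is isotopic to a simple closed curve on the torus. We give a short proof, which reduces this theorem to earlier results on links in the solid torus by an argument inside Khovanov homology.
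\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Khovanov homology \cite{Kh} detects the unknot, by a theorem of Kronheimer and Mrowka \cite{KM}. Asaeda, Przytycki and Sikora \cite{APS} extended Khovanov's construction to links in thickened surfaces. Their invariant is known as \emph{Khovanov skein homology}, or as \emph{annular Khovanov homology} when the surface is an annulus.

Detection theorems for this invariant were obtained by Xie and Zhang for the annulus \cite{XZ1} and then for the torus \cite{XZ2}, and by Li, Xie and Zhang for surfaces of genus zero \cite{LXZ}. To pass from the annulus to the torus, \cite{XZ2} constructs a new instanton invariant, proves a non-vanishing theorem for it, and computes a spectral sequence by means of excision maps. This paper shows that the passage can be made without Floer theory.

We first recall the invariant. Coefficients are in $\bF=\bZ/2$ unless another field is displayed. We disregard the homological and quantum gradings, so links need no orientation or framing. A \emph{slope} is an isotopy class of unoriented essential simple closed curves on $T^2$, and $|s\cdot c|$ is the minimal intersection number of the slopes $s$ and $c$. Let $V=\bF\bfv_+\oplus\bF\bfv_-$, and define an element of $V\otimes V$ and a bilinear form on $V$ by
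\[
\omega=\bfv_+\otimes\bfv_-+\bfv_-\otimes\bfv_+,\qquad
\langle\bfv_\pm,\bfv_\mp\rangle=1,\qquad \langle\bfv_\pm,\bfv_\pm\rangle=0.
\]

Let $D\subset T^2$ be a diagram of a link $L\subset(-1,1)\times T^2$. Each vertex $v$ of the cube of resolutions gives a union of circles $D_v\subset T^2$, to which we assign one tensor factor $V$ per circle. The chain group is the direct sum over $v$, and the differential is the sum of the following edge maps, extended by the identity on the circles away from the saddle.
\begin{itemize}
\item[(I)] If the saddle involves three trivial circles, the map is Khovanov's product, which has unit $\bfv_+$ and $\bfv_-^2=0$, or his coproduct $\bfv_+\mapsto\omega$, $\bfv_-\mapsto\bfv_-\otimes\bfv_-$.
\item[(II)] If it involves one trivial circle and two essential circles, the map is one of
\[
\bfv_+\otimes a\mapsto a,\qquad a\mapsto\bfv_-\otimes a,\qquad
a\otimes b\mapsto\langle a,b\rangle\,\bfv_-,\qquad \bfv_+\mapsto\omega .
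\]
Here $a,b,\omega$ belong to the essential circles. An incoming trivial circle labelled $\bfv_-$ gives zero.
\item[(III)] If it turns one circle into one circle, the map is zero. The band then joins the two sides of the circle, so both circles are essential.
\end{itemize}
Homology classes mod $2$ show that no other case occurs. Give $\bfv_\pm$ degree $\pm[s]$ on a circle of slope $s$ and degree $0$ on a trivial circle. The homology $\SiKh(L)$, graded by the free abelian group on the slopes, is an invariant of $L$ \cite{APS}.

For diagrams on an annulus $A$, the same rules define the annular Khovanov homology $\AKh(J)=\bigoplus_{k\in\bZ}\AKh(J,k)$ of a link $J$ in the solid torus $Y=A\times[0,1]$.

We prove both of the main theorems of \cite{XZ2}.

\begin{Theorem}[{\cite[Theorem 1.2]{XZ2}}]
\label{thm_annulus}
Let $c\subset T^2$ be an essential simple closed curve. A link $L\subset(-1,1)\times T^2$ is isotopic to a link in the complement of $(-1,1)\times c$ if and only if $\SiKh(L)$ vanishes in all degrees outside $\bZ[c]$.
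\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.3]{XZ2}}]
\label{thm_main}
Every non-empty link $L\subset(-1,1)\times T^2$ satisfies $\dim\SiKh(L)\ge2$. Equality holds if and only if $L$ is isotopic to a simple closed curve in $\{0\}\times T^2$.
\end{Theorem}

Gauge theory enters only through the following two earlier results, which concern $S^3$ and the solid torus.

\begin{Theorem}[\cite{KM}]
\label{thm_KM}
A non-empty link in $S^3$ whose Khovanov homology over $\bF$ has dimension at most $2$ is the unknot.
\end{Theorem}

\begin{Theorem}[\cite{Xie,XZ1}]
\label{thm_disk}
If $J\subset Y$ is a link with $\AKh(J,k;\bC)=0$ for all $k\ge2$, then some meridian disk of $Y$ meets $J$ transversely in at most one point.
\end{Theorem}

Theorem \ref{thm_KM} is stated in \cite{KM} for the reduced homology of knots. The form above follows because a link with $l$ components has homology of dimension at least $2^l$, and unreduced homology over $\bF$ is two copies of reduced homology \cite{Sh}. For Theorem \ref{thm_disk}, minimize $2g+n$ over the connected oriented surfaces in $Y$ bounded by a meridian, where $g$ is the genus and $n$ is the number of intersections with $J$. By \cite[Theorem 1.6]{XZ1}, the annular instanton homology of the mirror of $J$ is non-zero in degree $2g+n$. The spectral sequence of \cite{Xie} then gives $\AKh(J,2g+n;\bC)\neq0$, so $2g+n\le1$. The proof in \cite{XZ2} also depends on all of these results, which it uses after the link has been moved into a thickened annulus.

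Our strategy is to view $(-1,1)\times T^2$ as the complement of the core $K$ of $Y$, with $c$ as the meridian, and to compare $\SiKh(L)$ with $\AKh(L\cup K)$. After two filtrations, both are computed by applying modules over the affine Temperley--Lieb category to the same cube. The one difficulty is the operator $\rho$ that cyclically permutes parallel curves around the torus: $\SiKh(L)$ only controls the simple modules whose lowest part is fixed by $\rho$. We show that no others occur, by evaluating the torus around $K$ in two ways. This gives $\rho+\rho^{-1}=0$ on the lowest part, which over $\bF$ means $(\rho+1)^2=0$.

Several ingredients are borrowed. Boerner \cite{Bo} described $\SiKh$ by dotted cobordisms. Queffelec and Wedrich \cite{QW} studied toric link homology one slope at a time using affine diagrams, and obtained spectral sequences from embeddings of surfaces; theirs is the closest earlier work in method. Lemma \ref{lem_simple} is an easy case of the classification of Graham and Lehrer \cite{GL}. Lemma \ref{lem_skein} is the skein relation of Grigsby, Licata and Wehrli \cite[Section 7.3]{GLW}, with extra link components allowed. We prove both lemmas below. The deduction of Theorem \ref{thm_main} from Theorem \ref{thm_annulus} is adapted from \cite{XZ2}.

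Section \ref{sec_algebra} contains the algebra, and Section \ref{sec_annular} shows that it applies to annular Khovanov homology. Section \ref{sec_ss} makes the comparison and proves the two theorems.

\section{A vanishing theorem for affine Temperley--Lieb modules}
\label{sec_algebra}

Let $P_n\subset S^1$ be the set of $n$-th roots of unity, with $P_0=\emptyset$. A \emph{flat $(n,n')$--tangle} is a properly embedded compact $1$--manifold in $S^1\times[0,1]$ with boundary $P_n\times\{0\}\cup P_{n'}\times\{1\}$, taken up to isotopy relative to the boundary. Its \emph{through strands} are the arcs that join the two ends.

Fix $N\ge1$. The flat tangles are the morphisms of a category with objects $0,1,\dots,N$. A \emph{module} is a functor $M$ from this category to finite-dimensional $\bF$--vector spaces. Every module has a finite composition series. The \emph{level} of $M$ is the least $n$ with $M(n)\ne0$, and the zero module has level $\infty$.

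For $n\ge1$, let $\rho$ be the flat $(n,n)$--tangle traced out by rotating $P_n$ through the angle $2\pi/n$. The union of $P_n\times[0,1]$ and $S^1\times\{1/2\}$ has $n$ double points. Let $z_n$ be the formal sum of its $2^n$ smoothings. In each smoothing, every strand coming from below turns either left or right. If they all turn the same way we obtain $\rho^{\pm1}$, and otherwise two of them are joined. Hence
\begin{equation}
\label{eqn_hoop}
z_n=\rho+\rho^{-1}+(\text{flat tangles with fewer than $n$ through strands}).
\end{equation}

\begin{Definition}
A module $M$ is \emph{admissible} if $M(0)=0$, every flat tangle containing a contractible circle acts by zero, and $z_n$ acts by zero for $1\le n\le N$.
\end{Definition}

Subquotients of admissible modules are admissible.

\begin{Lemma}
\label{lem_simple}
Two simple admissible modules of the same level are isomorphic.
\end{Lemma}

\begin{proof}
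Let $M$ and $M'$ be simple and admissible of level $n$. A flat $(n,n)$--tangle with fewer than $n$ through strands factors through a smaller object. One with $n$ through strands either contains a contractible circle or is a power of $\rho$. So only the powers of $\rho$ act by non-zero maps on $M(n)$ and $M'(n)$. By \eqref{eqn_hoop}, we have $\rho+\rho^{-1}=0$ on these spaces, and hence $(\rho+1)^2=0$. Choose non-zero vectors $a\in M(n)$ and $a'\in M'(n)$ fixed by $\rho$.

The submodule $Q\subset M\oplus M'$ generated by $(a,a')$ has $Q(n)=\bF\cdot(a,a')$. It therefore contains neither summand, and by simplicity it meets each of them in zero. The projections $Q\to M$ and $Q\to M'$ are then injective and non-zero, so both are isomorphisms.
\end{proof}

Define a module $F$ by $F(n)=V^{\otimes n}$. A through strand acts by the identity, an arc with both ends at the bottom by $\langle\cdot,\cdot\rangle$, an arc with both ends at the top by inserting $\omega$, and a closed component by the scalar $\dim V=0\in\bF$. For $j\ge1$, let $F_j\subset F$ be the submodule spanned by the basis tensors in which the number of factors $\bfv_+$ exceeds the number of factors $\bfv_-$ by $j$.

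\begin{Lemma}
\label{lem_F}
For $1\le j\le N$, the module $F_j$ is admissible of level $j$, and $\dim F_j(j)=1$.
\end{Lemma}

\begin{proof}
Only the vanishing of $z_n$ needs an argument. The definition of $F$ makes sense for immersed $1$--manifolds, with a double point acting by transposition. On $V\otimes V$ we have $b\otimes a=a\otimes b+\langle a,b\rangle\,\omega$, so a double point acts as the sum of its two smoothings. Thus $z_n$ acts as an immersed $1$--manifold with a closed component, that is, by zero.
\end{proof}

Now fix a finite directed graph in which each vertex $x$ carries an object $n(x)$, and each arrow $x\to y$ carries a flat $(n(x),n(y))$--tangle $\tau_{xy}$. For a module $M$, put
\begin{equation}
\label{eqn_C}
C(M)=\bigoplus_x M(n(x)),\qquad d=\sum_{x\to y}M(\tau_{xy}).
\end{equation}
Call $M$ \emph{acyclic} if $(C(M),d)$ is a complex with zero homology.

\begin{Theorem}
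\label{thm_vanishing}
Let $r\ge1$, and suppose $F_j$ is acyclic for all $j\ge r$. If $M$ is admissible of level at least $r$ and $d^2=0$ on $C(M)$, then $M$ is acyclic.
\end{Theorem}

\begin{proof}
The functor $C$ is exact. Hence the condition $d^2=0$ passes to subquotients. In a short exact sequence of modules satisfying it, if two terms are acyclic then so is the third.

We use downward induction on $r$. If $r>N$ then $M=0$. Let $r\le N$. By Lemma \ref{lem_F}, the module $F_r$ has exactly one composition factor $S$ of level $r$. Its other factors have larger level, so they are acyclic by induction. Since $F_r$ is acyclic, $S$ is acyclic. By Lemma \ref{lem_simple}, each composition factor of $M$ is isomorphic to $S$ or has level greater than $r$. All of them are acyclic, and therefore so is $M$.
\end{proof}

\section{Annular Khovanov homology for parallel curves on the torus}
\label{sec_annular}

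\subsection{Cobordism maps and the skein relation}
We use three standard facts from Bar-Natan's construction \cite[Sections 4.3, 8 and 11]{BN}.
\begin{itemize}
\item[(B1)] A link cobordism in $Y\times[0,1]$, possibly dotted or non-orientable, induces maps on the groups $\AKh(\cdot,k)$. They respect composition and depend only on the isotopy class relative to the boundary. A saddle acts by the edge map of the cube. A small split circle contributes a factor $V$. On this factor, a birth creates $\bfv_+$, a death takes the coefficient of $\bfv_-$, and a dot acts by $\bfv_+\mapsto\bfv_-\mapsto0$.
\item[(B2)] The chain maps of a Reidemeister II move, in either direction, involve only two of the four smoothings of the two crossings. On the smoothing that reproduces the uncrossed strands, they are the identity. On the smoothing with a small circle, they are a saddle together with the birth or death of that circle.
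\item[(B3)] There is a unique homotopy class of grading-preserving homotopy equivalences between the local complexes on the two sides of a Reidemeister III move.
\end{itemize}
The invariance in (B1) is proved up to chain homotopy for tangle diagrams in a disk, one movie move at a time. For this reason it applies on the annulus (see \cite{GLW} and its appendix) and needs no orientations (see \cite[Proposition 3.7]{LS}). There is no sign ambiguity over $\bF$.

Suppose $\Omega$ is a surface, $\Omega\times S^1$ is embedded in $Y$, and $J\subset Y$ is a link disjoint from it. For an unframed tangle $\tau\subset\Omega\times[0,1]$, let $[\tau]$ be the map on $\AKh$ induced by the cobordism $(\tau\times S^1)\cup(J\times[0,1])$.

\begin{Lemma}
\label{lem_skein}
If $\tau_0$ and $\tau_1$ are obtained from $\tau$ by the two smoothings of a crossing inside a ball, then $[\tau]=[\tau_0]+[\tau_1]$.
\end{Lemma}

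\begin{proof}
After an isotopy, the ball has the form $D^2\times[t,t']$ and the rest of the tangle is vertical over $[t,t']$. Inside the ball, we may take the three tangles to be a half twist, two vertical strands, and the tangle $e$ consisting of a cap followed by a cup. By (B1), we may restrict to this time interval and absorb the other strands into $J$. We then have an embedded annulus $B\subset Y-J$, and the half twist gives the isotopy of $\partial B$ that turns $B$ through the angle $\pi$ about its core. We must show that this isotopy induces $\id+[e]$.

Choose a diagram in which $B$ lies flat, adding curls if necessary. Instead of turning $B$ over all at once, turn over a short segment and lengthen it until it covers $B$. The two cobordisms are isotopic, by linear interpolation of the turning angles. The new movie has three stages. A Reidemeister II move creates crossings $p$ and $p'$. Then $p'$ travels once around $B$, passing other strands by Reidemeister III moves. Finally a Reidemeister II move cancels $p'$ against $p$. Say that a smoothing of $p$ or $p'$ is \emph{along} $B$ if it follows $\partial B$, and \emph{across} $B$ otherwise.

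On each side of one of the Reidemeister III moves, the local complex is the cone of the saddle between the two smoothings of $p'$. The smoothings along $B$ on the two sides are the same diagram. The smoothings across $B$ are related by two Reidemeister II moves. These identifications commute with the saddles up to homotopy, because the two composite cobordisms are isotopic. They are therefore the diagonal entries of a triangular homotopy equivalence between the cones. By (B3), we may use this equivalence as the map of the move.

The map of the second stage thus preserves the smoothing of $p$, and is triangular with respect to the smoothing of $p'$. Its diagonal entries are the maps of the smoothed movies. By (B2), the map of the whole movie is a sum of two terms. In the first, both crossings are smoothed along $B$ throughout, and this term is the identity. In the second, both are smoothed across $B$ throughout. Here a saddle turns $\partial B$ into the boundary of a long rectangle in $B$, which shrinks and dies. Meanwhile a small rectangle is born, grows around $B$, and is closed up by a saddle. The first rectangle traces out a cap times $S^1$, and the second a cup times $S^1$. So the second term is $[e]$.
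\end{proof}

\subsection{The module associated with a slope}
Fix an essential simple closed curve $c\subset T^2$, and let $K$ be the core of $Y$. Identify $(-1,1]\times T^2$ with $Y-K$, preserving orientations, so that the tori $\{t\}\times T^2$ are concentric about $K$ and $\{1\}\times c$ is a meridian. Curves on $T^2$ are regarded as links in $\{0\}\times T^2\subset Y$.

Given a slope $s$, write $T^2=S^1\times S^1$ so that the circles $\{\mathrm{pt}\}\times S^1$ have slope $s$. Take $\Omega=(-1,1)\times S^1$ and $J=K$. By (B1), the formulas
\[
G_{s,k}(n)=\AKh\big((P_n\times S^1)\cup K,\,k\big),\qquad G_{s,k}(\tau)=[\tau]
\]
define a module.

\begin{Proposition}
\label{prop_G}
We have $G_{s,k}(n)=0$ whenever $k>n|s\cdot c|+1$. If $k\ge2$, then $G_{s,k}$ is admissible.
\end{Proposition}

\begin{proof}
After an isotopy, the link $(P_n\times S^1)\cup K$ meets a standard meridian disk in $n|s\cdot c|+1$ points. Its resolutions then have at most that many essential circles. This proves the first statement, and shows that $G_{s,k}(0)=0$ for $k\ge2$.

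Let $\tau$ be a flat tangle with a contractible circle, and let $\tau'$ be obtained by deleting an innermost one. Since $G_{s,k}(0)=0$, we may assume that $\tau'$ is non-empty. Adding a curl to $\tau'$ does not change its isotopy class in $\Omega\times[0,1]$, and the two smoothings of the curl are isotopic to $\tau'$ and $\tau$. Lemma \ref{lem_skein} gives $[\tau']=[\tau']+[\tau]$, so $[\tau]=0$.

It remains to consider $z_n$. Let $Z$ be the union of the product cobordism on $(P_n\times S^1)\cup K$ and the closed torus $\{-1/2\}\times T^2$, placed at time $1/2$. This cobordism comes from the tangle in $\Omega\times[0,1]$ made of $n$ vertical strands and an essential circle passing beneath them. Applying Lemma \ref{lem_skein} to the $n$ crossings shows that $Z$ induces $G_{s,k}(z_n)$.

On the other hand, the closed torus bounds a tubular neighborhood of $K$. Apply Lemma \ref{lem_skein} to a slightly larger tubular neighborhood $D^2\times S^1$, this time with $J=P_n\times S^1$. Now $Z$ comes from the tangle in $D^2\times[0,1]$ made of one vertical strand and its meridian. This tangle has two crossings. Two of its four smoothings are isotopic to the strand alone, and the other two to the strand with a split circle. The terms cancel in pairs, so $Z$ induces zero.
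\end{proof}

We also need the following standard fact, stated in the same coordinates on $T^2$.

\begin{Lemma}
\label{lem_vertical}
Let $W\subset T^2\times[0,1]$ be a properly embedded union of annuli whose boundary is $P_n\times S^1$ at the bottom and $P_{n'}\times S^1$ at the top. Then $W$ is isotopic relative to the boundary to $\tau\times S^1$, for some flat tangle $\tau$.
\end{Lemma}

\begin{proof}
Make $W$ transverse to the annulus $R=S^1\times\{\mathrm{pt}\}\times[0,1]$. Each circle of $\partial W$ meets $R$ once, so each component of $W$ meets $R$ in one spanning arc and some circles. These circles bound disks in $W$, and hence also in the incompressible surface $R$. Since $T^2\times[0,1]$ is irreducible, they can be removed by isotopies, starting with one that is innermost in $R$. Put $\tau=W\cap R$. Cutting along $R$ turns $W$ and $\tau\times S^1$ into two systems of disks with the same boundary in a solid torus. By irreducibility, these are isotopic relative to the boundary.
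\end{proof}

\section{The spectral sequence}
\label{sec_ss}

We keep the curve $c$ and the embedding $(-1,1)\times T^2\subset Y-K$ of Section \ref{sec_annular}.

\begin{Theorem}
\label{thm_comparison}
Let $L\subset(-1,1)\times T^2$ be a link such that $\SiKh(L)$ vanishes in all degrees outside $\bZ[c]$. Then $\AKh(L\cup K,k)=0$ for all $k\ge2$.
\end{Theorem}

Before proving this, we deduce the theorems of Section \ref{sec_intro}.

\begin{proof}[Proof of Theorem \ref{thm_annulus}]
If $L$ has a diagram disjoint from $c$, then every essential circle of every resolution is parallel to $c$, so all degrees lie in $\bZ[c]$.

Conversely, suppose $\SiKh(L)$ vanishes outside $\bZ[c]$. By Theorem \ref{thm_comparison} and universal coefficients, $\AKh(L\cup K,k;\bC)=0$ for $k\ge2$. Theorem \ref{thm_disk} gives a meridian disk that meets $L\cup K$ at most once. Every meridian disk meets $K$, so this one meets $K$ once and misses $L$. Removing a thin neighborhood of $K$ leaves an annulus in $[-1+\epsilon,1]\times T^2$ that is disjoint from $L$ and has one boundary circle parallel to $c$ at each end. By Lemma \ref{lem_vertical}, an ambient isotopy, which may move the boundary, takes this annulus to $[-1+\epsilon,1]\times c$. The same isotopy moves $L$ off $(-1,1)\times c$.
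\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
A simple closed curve has homology $V$. So it suffices to show that a non-empty link $L$ with $\dim\SiKh(L)\le2$ is isotopic to such a curve.

Disjoint essential circles on $T^2$ are parallel, so every degree that occurs in the complex is a multiple of a single slope. Exchanging $\bfv_+$ and $\bfv_-$ on all essential circles is a chain isomorphism that negates degrees. Hence $\SiKh(L)$ is supported in $\{\pm j[c]\}$ for some $c$ and some $j\ge0$. By Theorem \ref{thm_annulus}, we may assume that $L$ lies in the thickened annulus $(-1,1)\times(T^2-c)$.

Regard $L$ as an annular link in this solid torus. Its annular complex is the complex that computes $\SiKh(L)$, so
\[
\dim\AKh(L;\bC)\le\dim\AKh(L)\le2.
\]
The group $\AKh(L;\bC)$ is a representation of $\mathfrak{sl}_2(\bC)$ whose weight grading is $k$ \cite{GLW}. A weight $k\ge2$ would force its dimension to be at least $3$. So by Theorem \ref{thm_disk}, some meridian disk meets $L$ at most once. Thus $L$ is either a link $L_0$ in a ball, or the connected sum of the core with such a link $L_0$.

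The standard embedding of the solid torus in $S^3$ takes $L$ to $L_0$. The annular complex is the associated graded complex of a filtration on the Khovanov complex \cite{Ro}, so the Khovanov homology of $L_0$ has dimension at most $2$. By Theorem \ref{thm_KM}, $L_0$ is the unknot. Therefore $L$ is isotopic to a trivial circle or to a curve parallel to $c$.
\end{proof}

It remains to prove Theorem \ref{thm_comparison}. Fix $k\ge2$.

\subsection{The first page}
Choose a diagram $D$ of $L$ whose crossings all lie on the upper half of the torus $\{0\}\times T^2\subset A\times[0,1]$. After a small perturbation, $L\cup K$ projects to a diagram on $A$ whose crossings include those of $D$, with the same $0$-- and $1$--smoothings. Filter its annular complex by the number $|v|$ of $1$--smoothings at the crossings of $D$. This gives a spectral sequence converging to $\AKh(L\cup K,k)$, with
\[
E_1=\bigoplus_v\AKh(D_v\cup K,k).
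\]
The differential $d_1$ is the sum of the maps induced by the saddle cobordisms $S_{vu}\subset T^2\times[0,1]$. Here and below, every cobordism is extended by the product on $K$.

A \emph{state} $x$ is a vertex $v$ together with a label $+$ or $-$ on each trivial circle of $D_v$. Let $D_v^e$ be the union of the essential circles. Let $b_x\subset T^2\times[0,1]$ be the cobordism from $D_v^e$ to $D_v$ made of the product on $D_v^e$ and disjoint disks bounded by the trivial circles, where a disk is dotted if its label is $-$. Let $\bar b_x$ be the reversed cobordism, with dots on the disks labelled $+$ instead. The trivial circles form a split unlink. By (B1), the maps of the $b_x$ therefore give an isomorphism
\begin{equation}
\label{eqn_states}
\bigoplus_x\AKh(D_v^e\cup K,k)\;\cong\;E_1,
\end{equation}
whose inverse is given by the $\bar b_x$.

\subsection{The differential on the first page}
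Let $x$ and $y$ be states at the two ends of an edge $v\to u$. Under \eqref{eqn_states}, the component of $d_1$ from $x$ to $y$ is induced by
\[
W_{xy}=\bar b_y\circ S_{vu}\circ b_x\subset T^2\times[0,1].
\]
The closed components of $W_{xy}$ are spheres. They bound balls, so by (B1) they can be deleted one at a time, innermost first. Each contributes the factor $1$ if it has exactly one dot, and $0$ otherwise. We therefore consider only the pairs $x,y$ for which every sphere has exactly one dot. In particular, the trivial circles away from the saddle keep their labels.

Define
\[
q(x)=|v|+\#\{\text{circles labelled }+\}-\#\{\text{circles labelled }-\}.
\]
The three types of edges from Section \ref{sec_intro} behave as follows.
\begin{itemize}
\item[(I)] The saddle lies on a sphere. This sphere has one dot exactly when the labels give a non-zero entry of Khovanov's product or coproduct. In that case $q(y)=q(x)$.
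\item[(II)] The saddle lies on an annulus. If the trivial circle is incoming with label $+$, or outgoing with label $-$, then the annulus is undotted and $q(y)=q(x)$. Otherwise $q(y)=q(x)+2$.
\item[(III)] No trivial circle is involved, and $q(y)=q(x)+1$.
\end{itemize}
Hence $q$ defines a finite filtration of $(E_1,d_1)$. Draw an arrow $x\to y$ for each of the above pairs with $q(y)=q(x)$. These arrows give the differential of the associated graded complex.

For a slope $s$, consider the states for which $D_v^e$ is non-empty and has slope $s$, together with the arrows between them. Let $n(x)$ be the number of components of $D_v^e$, and take $N$ to be at least as large as every $n(x)$. For each of these vertices $v$, choose an isotopy of $T^2$ taking $D_v^e$ to $P_{n(x)}\times S^1$. If $x\to y$ is an arrow, then $W_{xy}$ with its spheres deleted is a union of undotted annuli. After composing with the chosen isotopies, Lemma \ref{lem_vertical} identifies it with $\tau_{xy}\times S^1$ for a flat tangle $\tau_{xy}$. Let $C_s$ be the functor \eqref{eqn_C} defined by these data.

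\begin{Lemma}
\label{lem_identify}
The associated graded complex of $(E_1,d_1)$ is $\bigoplus_sC_s(G_{s,k})$. For $j\ge1$, the part of degree $j[s]$ of the complex defining $\SiKh(L)$ is $C_s(F_j)$.
\end{Lemma}

\begin{proof}
A state without essential circles contributes $\AKh(K,k)=0$ to \eqref{eqn_states}. For an arrow between two of the remaining states, some annulus of $W_{xy}$ runs from bottom to top, since at most one fails to do so. The two states therefore have the same slope. The first statement now follows from the definition of $G_{s,k}$.

The part of degree $j[s]$ is spanned by the states of slope $s$, together with labels on the essential circles whose signs add up to $j$. As a vector space, this is $C_s(F_j)$. Compare the list above with the list in Section \ref{sec_intro}. The edge maps have components only along the arrows. Along an arrow, they act by the identity on each essential circle that continues, by $\langle\cdot,\cdot\rangle$ on two essential circles that merge, and by inserting $\omega$ on two that are created. This is $F_j(\tau_{xy})$, because $\tau_{xy}$ pairs its endpoints as $W_{xy}$ pairs its boundary circles.
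\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_comparison}]
If $s$ is the slope of $c$, then $G_{s,k}=0$ by Proposition \ref{prop_G}. Let $s$ be any other slope. By the hypothesis and Lemma \ref{lem_identify}, $C_s(F_j)$ has zero homology for every $j\ge1$. The module $G_{s,k}$ is admissible by Proposition \ref{prop_G}, and $C_s(G_{s,k})$ is a complex by Lemma \ref{lem_identify}. Theorem \ref{thm_vanishing} with $r=1$ shows that this complex has zero homology.

Thus the associated graded complex of $(E_1,d_1)$ has zero homology. It follows that $E_2=0$, and hence $\AKh(L\cup K,k)=0$.
\end{proof}

\end{document}
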